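# Toroidal Flux Vacua with Flat Directions beyond Diagonal Fluxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the supersymmetric type IIB flux vacua of the $T^6/\mathbb Z_2$ orientifold in which the axio-dilaton is a flat direction. All 40 flux quanta are allowed and no ansatz is made. The classification contains every weakly coupled supersymmetric vacuum, because all others obey the sharp bound $g_s\ge 8\sqrt3/N_{\rm flux}$. The $N=1$ solutions are governed by cubics $c^3+pc^2-r$ with real roots. For squarefree $r$, their duality classes are the ideal classes of the corresponding ring. The $N=2$ solutions form exactly 32 duality classes within the tadpole bound. Altogether 18 gravitino spectra occur. Exactly 24 classes contain D3-branes, and only 7 of these can be reached with diagonal fluxes. We also prove that $g_s$ is a flat direction of every imaginary self-dual vacuum with $g_s<1/4$, supersymmetric or not.

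## 1 Introduction

Three-form fluxes in type IIB orientifolds generate the superpotential [2, 3]

$$W=\int G_3\wedge\Omega,\qquad G_3=F_3-\phi H_3,$$

where $\phi=C_0+i/g_s$. For special flux quanta the equations $W=\partial W=0$ have continuous families of solutions. Such flat directions underlie constructions of exponentially small $W_0$ [4] and of enlarged field ranges [5].

Cicoli, Licheri, Mahanta and Maharana [1] constructed flat directions by imposing a constant linear relation among the derivatives of $W$. On $T^6/\mathbb Z_2$ they considered diagonal fluxes, which have one leg on each factor of $T^2\times T^2\times T^2$ and make up 16 of the 40 quanta. They obtained families with 1 and 2 flat directions, all reaching arbitrarily weak coupling. Their examples with 1 flat direction all have $N_{\rm flux}=24$. They noted that their classification is limited by the ansatz, and asked whether more general relations give new vacua.

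The model goes back to [6, 7], and the supersymmetry equations for general fluxes were studied in [8]. Its gauged supergravity and mass spectra are described in [9]. A two-parameter set of $N=2$ fluxes has Calabi-Yau duals [10]. Lower bounds on $g_s$ in toroidal models were investigated in [11, 12], and [12] gave evidence for $g_{s,\min}\sim N_{\rm flux}^{-1}$ or $N_{\rm flux}^{-2}$, depending on the orbifold. Class numbers of imaginary quadratic fields appear in the counting of isolated vacua [13]. The general finiteness theorem of [14] does not provide a list of solutions.

In this paper we remove both the ansatz and the restriction to diagonal fluxes.

### 1.1 Summary of results

We work at tree level with even flux quanta, as in [1]. A *class* is an orbit of $(F_3,H_3)$ under $SL(6,\mathbb Z)\times SL(2,\mathbb Z)$.

- A supersymmetric vacuum has 0, 1, 2 or 4 complex flat directions. The axio-dilaton is flat exactly when the gravitino masses obey $m_1=m_2+m_3$ (Result 1).
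- If the axio-dilaton is not flat, then $g_s\ge8\sqrt3/N_{\rm flux}$. A similar bound holds without supersymmetry (Result 2).
- For any $N_{\rm flux}$, we give normal forms for all supersymmetric solutions with a flat axio-dilaton and determine when two are dual (Results 3–5).

Within the tadpole bound the outcome is as follows. Brackets give the number of classes that contain a diagonal flux.

| $N_{\rm flux}$ | 8 | 16 | 24 | 32 |
|---|---|---|---|---|
| D3-branes | 12 | 8 | 4 | 0 |
| $N=1$ gravitino spectra | 0 | 1 | 4 | 9 |
| $N=1$ classes | 0 | 1 (0) | 12 (2) | $8+\ast$ (0) |
| $N=2$ classes | 1 (1) | 5 (2) | 5 (2) | 21 (4) |

The symbol $\ast$ stands for the classes belonging to three of the nine spectra at $N_{\rm flux}=32$. They are finite in number and are parametrised by Results 3 and 4, but we have not counted them.

Sec. 2 treats general vacua and Sec. 3 contains the classification. Sec. 4 gives applications and Sec. 5 our conclusions. Two finite enumerations are carried out in the appendices.

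## 2 Flat directions for arbitrary fluxes

### 2.1 Fluxes on the $T^6/\mathbb Z_2$ orientifold

We use coordinates $x^i,y^i$ of unit period and $dz=dx+\tau\,dy$, where $\tau$ is a general complex $3\times3$ matrix. Wedge signs are often omitted. Write

$$F_3=2f,\qquad H_3=2h,\qquad G=f-\phi h,\qquad n=\int h\wedge f=\tfrac14N_{\rm flux},$$

with $f,h$ integral. The tadpole condition is $N_{\rm flux}+2N_{\rm D3}=32$. The orientation is fixed by $n>0$, so a $GL(6,\mathbb Z)$ transformation relating two fluxes automatically lies in $SL(6,\mathbb Z)$.

A vacuum is a flat metric and a value of $\phi$ for which $G\neq0$ is imaginary self-dual (ISD). It is supersymmetric if $G$ is primitive and of type $(2,1)$. As in [1], flat directions of a supersymmetric vacuum are counted by the complex dimension of the locus $W=\partial W=0$, now in all ten variables $(\phi,\tau^{ij})$.

For column vectors $U,V,Y$ of three one-forms, define the totally symmetric bracket

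$$[U,V,Y]=\tfrac12\epsilon_{ijk}U^iV^jY^k .$$

It obeys $[SU,SV,SY]=\det S\,[U,V,Y]$ for any matrix $S$. Linearising gives

$$[XU,V,Y]+[U,XV,Y]+[U,V,XY]={\rm tr}X\,[U,V,Y].\tag{2.1}$$

Let $\Omega=\bigwedge_i(U+ZV)^i$, and let ${\rm adj}$ denote the adjugate matrix. Direct expansion gives

$$\big([AV,U,U]-s[BU,V,V]\big)\wedge\Omega=-\big({\rm tr}(A\,{\rm adj}Z)+s\,{\rm tr}(BZ)\big)\,U^{123}V^{123}.\tag{2.2}$$

ISD forms transform as complex symmetric $4\times4$ matrices under ${\rm Spin}(6)=SU(4)$. The primitive $(2,1)$-forms fill a $3\times3$ block. Takagi's factorisation therefore provides a unitary coframe $\theta^i$ in which

$$G=\rho\,\big(m_0\,\bar\theta^{123}+[m\bar\theta,\theta,\theta]\big),\qquad m={\rm diag}(m_1,m_2,m_3),\qquad \sum_{a=0}^3m_a^2=n,\tag{2.3}$$

with $m_a\ge0$ and $\rho\in\mathbb C$. The $m_a$ are proportional to the gravitino masses, so the number of vanishing $m_a$ is the number of supersymmetries [7, 9]. Phase rotations of the $\theta^i$ change the phases of the four coefficients in any way that preserves their sum.

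In a supersymmetric vacuum we take the $\theta^i$ to be holomorphic, with $m_0=0$ and $m_1\ge m_2\ge m_3$.

### 2.2 Counting flat directions

**Result 1.** *Every supersymmetric vacuum is of one of the following types.*

| Masses | Supersymmetry | Flat directions | $\phi$ |
|---|---|---|---|
| $m_3>0,\ m_1\ne m_2+m_3$ | $N=1$ | 0 | fixed |
| $m_3>0,\ m_1=m_2+m_3$ | $N=1$ | 1 | flat |
| $m_1>m_2>m_3=0$ | $N=2$ | 2 | fixed |
| $m_1=m_2,\ m_3=0$ | $N=2$ | 4 | flat |
| $m_2=m_3=0$ | $N=3$ | 4 | fixed |

*Proof.* Nearby complex structures have holomorphic forms $\theta+Z\bar\theta$. For a nearby axio-dilaton $\phi'$ we have $f-\phi'h\propto G-s\bar G$, where $s=(\phi'-\phi)/(\phi'-\bar\phi)$. Absorb the phase $\bar\rho/\rho$ into $s$. By (2.2), up to a non-vanishing factor, the superpotential is exactly

$$W\propto m_1\,(Z_{22}Z_{33}-Z_{23}Z_{32}+sZ_{11})+\text{cyclic}.$$

The locus $W=\partial W=0$ is the kernel of this quadratic form. Each vanishing $m_i$ frees two off-diagonal entries of $Z$.

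In the variables $(s,Z_{11},Z_{22},Z_{33})$ the Hessian has eigenvectors $(1,\epsilon_1,\epsilon_2,\epsilon_3)$, where $\epsilon_i=\pm1$ and $\epsilon_1\epsilon_2\epsilon_3=1$. The eigenvalues are $\sum_i\epsilon_im_i$. Every one of these eigenvectors has $s\ne0$, and the table follows. ∎

### 2.3 Weak coupling requires a flat direction

**Result 2.**

*(i) A supersymmetric vacuum in which $\phi$ is fixed satisfies $g_s\ge 8\sqrt3/N_{\rm flux}$.*

*(ii) An ISD vacuum with $g_s<\min(8/N_{\rm flux},\,256/N_{\rm flux}^2)$ lies on a continuous family of ISD vacua, with the same fluxes, along which $g_s\to0$.*

For $N_{\rm flux}\le32$ the two thresholds are at least $\sqrt3/4$ and $1/4$. The bound (i) is saturated by the vacuum of [6] with $N_{\rm flux}=12$ and $\phi=e^{2\pi i/3}$, and by its rescalings $F_3\to kF_3$. Part (ii) proves, for arbitrary fluxes on $T^6$, a lower bound of the form observed in [12].

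*Proof.* In any complex coframe $(U,V)$, a three-form can be written as

$$\psi=u_0V^{123}+[uV,U,U]+[vU,V,V]+v_0U^{123},$$

with $3\times3$ matrices $u,v$. The quartic invariant of Sato–Kimura and Hitchin [15],

$$\lambda(\psi)=\Big(\int U^{123}V^{123}\Big)^2\Big\{(u_0v_0-{\rm tr}\,uv)^2+4u_0\det u+4v_0\det v-4\,{\rm tr\,adj}(uv)\Big\},\tag{2.4}$$

does not depend on the coframe. We evaluate $\lambda(h+tf)=\lambda_0+\lambda_1t+\dots$ in two coframes.

In $(dx,dy)$ it equals $\beta(t)^2+4\gamma(t)$, where $\beta,\gamma$ are integer polynomials. Hence $\lambda_0\equiv0$ or $1$ mod 4. If $\lambda_0=0$, then $\beta(0)$ is even, and so $\lambda_1\in4\mathbb Z$.

In $(\theta,\bar\theta)$ we use $h+tf=g_s(w\bar G-\bar wG)/2i$, where $w=1+t\phi$. The relation $\int\bar G\wedge G=2in/g_s$ gives $|\rho|^2\int\theta^{123}\bar\theta^{123}=2i/g_s$. Substituting (2.3) into (2.4),

$$\lambda(h+tf)=\frac{g_s^2}{4}\,|w|^4\big(\Delta-8\Pi\cos(\vartheta+4\arg w)\big),\tag{2.5}$$

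where

$$\Delta=n^2-2\sum_am_a^4,\qquad \Pi=m_0m_1m_2m_3,\qquad \vartheta=-4\arg\rho .$$

We also need the polynomial identity

$$8\Pi-\Delta=\prod_{\epsilon_1\epsilon_2\epsilon_3=1}\Big(m_0+\sum_i\epsilon_im_i\Big).\tag{2.6}$$

(i) Here $m_0=0$, so $\lambda_0=g_s^2\Delta/4$ and $-n^2\le\Delta\le n^2/3$. By (2.6) and Result 1, $\Delta\ne0$. Therefore $\lambda_0\ge1$ or $\lambda_0\le-3$. Both cases give $g_s^2\ge12/n^2$, which is the claim.

(ii) We first bound two symmetric functions of the masses. For this purpose order $m_0\ge\dots\ge m_3$, and set $a,b=(m_0\pm m_1)^2$ and $c,d=(m_2\pm m_3)^2$. Then $a+b+c+d=2n$, and (2.6) gives

$$8\Pi-\Delta=(a-c)(b-d),\qquad 8\Pi+\Delta=(a-d)(c-b).$$

The first expression is at most $ab\le n^2$. The second is at most $n^2$, because $8\Pi$ and $\Delta$ are each at most $n^2/2$. Thus $|\Delta|+8\Pi\le n^2$.

If the product of the two expressions is positive, then $a\ge c\ge b\ge d$. In that case the non-negative numbers $(a-d)(b-d)$ and $(a-c)(c-b)$ have sum

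$$(c-d)(a+b-c-d)\le2(c+d)(n-c-d)\le n^2/2 .$$

Hence $64\Pi^2-\Delta^2\le n^4/16$ always.

There are now three cases.

- If $\lambda_0\neq0$, then $1\le g_s^2n^2/4$, so $g_s\ge8/N_{\rm flux}$.
- If $\lambda_0=0$ and $\lambda_1\ne0$, then (2.5) gives $4\le|\lambda_1|=g_s\sqrt{64\Pi^2-\Delta^2}\le g_sn^2/4$. So $g_s\ge256/N_{\rm flux}^2$.
- If $\lambda_0=\lambda_1=0$, then $\Pi\sin\vartheta=0$ and $\Delta=8\Pi\cos\vartheta$.

In the last case, phase rotations make the four coefficients in (2.3) real. Call them $|\rho|\mu_a$, so that $\Delta=8\mu_0\mu_1\mu_2\mu_3$. By (2.6), after flipping two signs if necessary, $\sum_a\mu_a=0$. Writing $\theta=U+iV$ with $U,V$ real, we obtain

$$G=[TU,V,V]+i[TV,U,U],\qquad T=-2|\rho|\,{\rm diag}(\mu_0+\mu_i).$$

For $s>0$, take the metric in which $sU+iV$ is unitary. The same expression with $U\to sU$ is ISD in this metric. It equals $s\,({\rm Re}\,G+is\,{\rm Im}\,G)$. So the same fluxes have a vacuum with coupling $g_s/s$ for every $s$. ∎

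## 3 Supersymmetric solutions with a flat axio-dilaton

Suppose $m_1=m_2+m_3$. After phase rotations, $G=\rho[X\bar\theta,\theta,\theta]$ with the traceless matrix $X={\rm diag}(m_1,-m_2,-m_3)$.

For any traceless $X$, and $\theta=U+\phi V$ with $U,V$ real, (2.1) implies

$$[X\bar\theta,\theta,\theta]=(\bar\phi-\phi)\big([XV,U,U]-\phi[XU,V,V]\big).\tag{3.1}$$

Rescale $\theta$ by a complex number so that $\rho=1/(\bar\phi-\phi)$. Then

$$f=[XV,U,U],\qquad h=[XU,V,V],\qquad \int U^{123}V^{123}=1,\tag{3.2}$$

where the last equation follows from $n={\rm tr}X^2$.

Conversely, let $X$ be traceless and diagonalisable over $\mathbb R$. By (3.1), fluxes of the form (3.2) are supersymmetric for every $\phi$. Primitivity holds for $J=i\sum_jR_j^2\,\theta^j\bar\theta^j$ in an eigenbasis of $X$.

It remains to impose flux quantisation, since the coframe $(U,V)$ is in general irrational.

### 3.1 Solutions with 1 flat direction

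Write $A\times Q={\rm adj}(A+Q)-{\rm adj}A-{\rm adj}\,Q$.

**Result 3.** *Up to $SL(6,\mathbb Z)$, the fluxes of the $N=1$ vacua with a flat direction are exactly*

$$f=[A\,dy,\xi,\xi],\qquad h=[B\xi,dy,dy],\qquad \xi=dx+Q\,dy,\tag{3.3}$$

*where the $3\times3$ matrices $A,B,Q$ satisfy the following conditions.*

1. *$A$ and $B$ are integral, and $\alpha\equiv\det A>0$.*
2. *For some positive integers $p,r$ with $27r\le4p^3$, the matrix $C=AB-p$ is diagonalisable with characteristic polynomial $c^3+pc^2-r$.*
3. *$A\times Q$, ${\rm tr}(A\,{\rm adj}\,Q)$ and ${\rm tr}(BQ)$ are integral.*

*The $m_i^2$ are the eigenvalues of $AB$, and $N_{\rm flux}=8p$. The superpotential and the flat direction are*

$$W=-2\,{\rm tr}\big(A\,{\rm adj}(\tau-Q)\big)-2\phi\,{\rm tr}\big(B(\tau-Q)\big),\qquad \tau=Q+P\phi,\qquad P=\frac{CA}{\alpha}.\tag{3.4}$$

*Proof.* For a three-form $\psi$, let $\mathcal K(\psi)$ be the space of vectors $v$ with $\iota_v\psi\wedge\psi=0$. Consider $h$ in (3.2), with $\det X\ne0$. The vectors dual to the $U^i$ lie in $\mathcal K(h)$. The vector dual to $V^1$ gives $\pm2X_2X_3\,U^2U^3V^{123}$, and cyclically. These three five-forms are independent, so $\mathcal K(h)=\{V=0\}$.

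Since $h$ is integral, this subspace is rational. We can therefore choose an oriented integral basis in which the $dy^i$ span the same space as the $V^i$. Then

$$V=S\,dy,\qquad U=S'(dx+Q\,dy),\qquad \det S\det S'=1,$$

for real matrices $S,S',Q$. This gives (3.3) with

$$A=\det S'\;S'^{-1}XS,\qquad B=\det S\;S^{-1}XS',\qquad AB=S'^{-1}X^2S'.$$

Eq. (2.2) gives $W$, whose coefficients are the flux quanta. These are twice the entries of $A$ and $B$ and twice the quantities in condition 3, up to sign. The basis change $(dx,dy)\to-(dx,dy)$ makes $\alpha$ positive if needed.

Put $p=n/2$ and $r=(\det X)^2$. As $X$ is traceless, $X^3-pX=\det X$, and $AB$ has characteristic polynomial $t(t-p)^2-r$. Thus $2p$, $p^2$ and $r$ are integers, and so is $p$. The discriminant is $r(4p^3-27r)$, which must be non-negative. This proves condition 2. Substituting $A$ and $C$ gives $P=S'^{-1}S$, so the vacuum lies on the line (3.4).

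Conversely, assume conditions 1–3, so that the fluxes are integral. We have $C^2AB=r$, $\det C=r$ and $\det P=r/\alpha^2$. With $\eta=P\,dy$ and $\kappa=\alpha$, (3.3) becomes

$$f=\kappa\,[C^{-1}\eta,\xi,\xi],\qquad h=\kappa\,[C^{-1}\xi,\eta,\eta].\tag{3.5}$$

The cubic has real roots and no linear term, so $C^{-1}$ is traceless and diagonalisable over $\mathbb R$. The converse statement after (3.2) now applies. ∎

The tadpole bound $p\le4$ leaves 14 spectra:

$$(p,r)=(2,1);\qquad(3,r),\ 1\le r\le4;\qquad(4,r),\ 1\le r\le9 .$$

Each one occurs. Take $A=1$, $Q=0$ and $B=C+p$, where $C$ is the companion matrix of the cubic, or $C={\rm diag}(-2,-2,1)$ for $(3,4)$.

**Example.** The smallest solution has $N_{\rm flux}=16$:

$$\begin{aligned}F_3&=2\,(dy^1dx^2dx^3+dx^1dy^2dx^3+dx^1dx^2dy^3),\\ H_3&=2\,\big((2dx^1+dx^2)\,dy^2dy^3+(dx^1+dx^2)\,dy^3dy^1+dx^3dy^1dy^2\big).\end{aligned}$$

Here $A=1$, $Q=0$, $B=C+2$, and the flat direction is

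$$\tau=\phi\,C,\qquad C=\begin{pmatrix}0&1&0\\1&-1&0\\0&0&-1\end{pmatrix}.$$

This can be checked directly. The equation $\partial_\tau W=0$ reads ${\rm tr}\,\tau-\tau+\phi B=0$, and the remaining equations hold because ${\rm tr}(BC)={\rm tr\,adj}\,C=0$. The masses are $(\varphi,1,\varphi^{-1})$, where $\varphi$ is the golden ratio.

### 3.2 Dualities among solutions with 1 flat direction

Given $(p,r)$, the matrix $C$ is unique up to rational conjugation. Fix one choice, and regard $(\xi,\eta)$ as coordinates on $\mathbb Q^3\oplus\mathbb Q^3$. Call a lattice $\Lambda$ in this space *admissible* if its covolume is $r/\kappa^2$ for some rational $\kappa>0$, and the forms (3.5) are integral on it.

**Result 4.**

*(i) The classes with given $(p,r)$ correspond one-to-one to admissible lattices, modulo $SL(2,\mathbb Z)$ acting on the pair $(\xi,\eta)$ and modulo the $g\in GL(3,\mathbb Q)$ that commute with $C$. There are finitely many.*

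*(ii) If $r$ is squarefree, every class has a representative with $A=1$ and $Q=0$. The classes correspond one-to-one to the ideal classes, invertible or not, of $\mathbb Z[c]/(c^3+pc^2-r)$. The residual duality group acts on $\phi$ as $\Gamma_0(r)$.*

*Proof of (i).* By (3.5), the homology lattice of any solution is the admissible lattice

$$\Lambda=\{(u+Qv,\;Pv):u,v\in\mathbb Z^3\}.\tag{3.6}$$

Conversely, every admissible lattice defines a solution.

By (2.1), the substitution $\xi\to\xi+\eta$ sends $(f,h)$ to $(f-h,h)$, and $\eta\to\eta+\xi$ sends it to $(f,h-f)$. So S-duality is the action of $SL(2,\mathbb Z)$ on $(\xi,\eta)$.

A linear map relating two pairs (3.5) preserves $\mathcal K(h)$, $\mathcal K(f)$ and $\mathcal K(f-h)$. These are the subspaces $\eta=0$, $\xi=0$ and $\xi+\eta=0$. The map therefore has the form $g\oplus g$, with $g^{-1}Cg$ proportional to $C$. Since ${\rm tr}\,C\neq0$, $g$ commutes with $C$. Conversely, any such $g$ relates the fluxes up to an overall sign, which is a duality.

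For finiteness, $AB$ lies in one of finitely many integral conjugacy classes, by the Jordan–Zassenhaus theorem. There are finitely many lattices $A\mathbb Z^3$ between $AB\,\mathbb Z^3$ and $\mathbb Z^3$. Finally, take $A={\rm diag}(\alpha_1,\alpha_2,\alpha_3)$ in Smith form. For distinct $i,j,k$,

$$(A\times Q)_{ii}=\alpha_jQ_{kk}+\alpha_kQ_{jj},\qquad (A\times Q)_{ij}=-\alpha_kQ_{ij}.\tag{3.7}$$

Hence $2\alpha Q$ is integral, and integral shifts of $Q$ are changes of basis. ∎

Note that $\alpha$ divides $r=\det A\det B$. In any S-duality frame it can be read off from the lattice:

$$\alpha=\kappa\cdot{\rm covol}\big(\Lambda\cap\{\eta=0\}\big).\tag{3.8}$$

**Lemma.** *Let $A={\rm diag}(1,1,\alpha)$, and let $C'$ be the upper left $2\times2$ block of $C$. Modulo integer matrices, the solutions of condition 3 are $Q=(D/\alpha)\oplus0$, where $D$ is an integral traceless $2\times2$ matrix with*

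$$\det D\equiv{\rm tr}(C'D)\equiv0\pmod\alpha .$$

*The shift $\xi\to\xi+\eta$ acts as $D\to D+C'$ modulo $\alpha$.*

*Proof.* By (3.7) we may shift $Q$ to $(D/\alpha)\oplus Q_{33}$, where $D$ is rational and traceless with integral off-diagonal entries. The condition ${\rm tr}(A\,{\rm adj}\,Q)=\det D/\alpha\in\mathbb Z$ makes $D_{11}^2$, and hence $D_{11}$, an integer. Then (3.7) gives $Q_{33}\in\mathbb Z$, and we set it to zero. The last condition is ${\rm tr}(BQ)={\rm tr}(C'D)/\alpha\in\mathbb Z$.

The shift adds $P$ to $Q$. Since $\alpha$ divides $C_{31}$ and $C_{32}$, we have $P\equiv(C'/\alpha)\oplus0$. ∎

*Proof of Result 4(ii).* As $\alpha$ is squarefree, the Lemma applies. Let $\ell$ be a prime dividing $\alpha$. Modulo $\ell$, the matrix $C$ is block triangular with $C_{33}\equiv-p$, and its characteristic polynomial is $c^2(c+p)$. So $C'$ is nilpotent modulo $\ell$. It is also non-zero, since otherwise $\ell^2$ would divide $\det C=r$.

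Conjugate $C'$ modulo $\ell$ to the elementary matrix $E_{12}$. The two congruences then give $D_{21}\equiv D_{11}\equiv0$, so $D$ is a multiple of $C'$. By the Chinese remainder theorem, repeated shifts set $Q=0$.

Now $\Lambda=\mathbb Z^3\oplus P\mathbb Z^3$. By (3.8), the transformation $\mathcal S:(\xi,\eta)\to(\eta,-\xi)$ replaces $\alpha$ by $r/\alpha$. Choose an element of $SL(2,\mathbb Z)$ congruent to $\mathcal S$ modulo a high power of $\alpha$, and to the identity modulo a high power of $r/\alpha$. Eq. (3.8) can be evaluated one prime at a time. The new $\alpha$ is therefore coprime to $r$, and so equals 1. The Lemma then gives $A=1$ and $Q=0$, that is, $\Lambda=\mathbb Z^3\oplus C\mathbb Z^3$.

The sum of all $SL(2,\mathbb Z)$ images of this lattice is $\mathbb Z^3\oplus\mathbb Z^3$. Any duality between two such solutions must therefore have $g\in GL(3,\mathbb Z)$. The classes are thus the integral conjugacy classes of $C$, which are the ideal classes by the Latimer–MacDuffee theorem [16].

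A matrix $g\in GL(3,\mathbb Z)$ commuting with $C$ preserves $\Lambda$. So the residual group acting on $\phi$ is the stabiliser of $\Lambda$ in $SL(2,\mathbb Z)$. This is $\Gamma_0(r)$, because $\mathbb Z^3/C\mathbb Z^3$ is cyclic of order $r$. ∎

**Counting.** For $(p,r)=(3,1),(3,3),(4,1),(4,2),(4,6),(4,7)$ the cubic is irreducible, with discriminant $81,81,229,404,564,469$ respectively. These rings are maximal orders. For 404 and 564 this follows from Eisenstein's criterion at 2, and for 81 from the absence of cubic fields of discriminant 1 or 9. The fields have class number one [17], so each case gives one class.

The other cases with squarefree $r$ are reducible:

| $(p,r)$ | Factorisation | $\ell$ | Classes |
|---|---|---|---|
| $(2,1)$ | $(c+1)(c^2+c-1)$ | 1 | 1 |
| $(3,2)$ | $(c+1)(c^2+2c-2)$ | 3 | 2 |
| $(4,3)$ | $(c+1)(c^2+3c-3)$ | 5 | 2 |
| $(4,5)$ | $(c-1)(c^2+5c+5)$ | 11 | 2 |

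Here $\ell$ is the absolute value of the resultant of the two factors. Each quadratic factor defines a maximal order $\mathcal O$ of class number one, with discriminant $5,12,21,5$ respectively.

An ideal is therefore equivalent either to $\mathbb Z\oplus\mathcal O$, or to a sublattice obtained by gluing the summands along their common quotient $\mathbb Z/\ell$. The gluings form a copy of $(\mathbb Z/\ell)^\times$, and units act on it transitively. For $\ell=3$ use $-1$. For $\ell=5$ use the unit $c+4\mapsto3$. For $\ell=11$ use $-1$ and the unit $c+3\mapsto4$. This gives the last column.

App. A shows that $(3,4)$ has 8 classes. The totals are therefore 1 at $N_{\rm flux}=16$ and $1+2+1+8=12$ at $N_{\rm flux}=24$. At $N_{\rm flux}=32$ there are 8 classes with squarefree $r$, in addition to those with $r=4,8,9$.

### 3.3 Solutions with $N=2$ supersymmetry and 4 flat directions

Let $e^1,\dots,e^6$ denote an integral basis of one-forms, and let $L=\langle e^1,\dots,e^4\rangle_{\mathbb Z}$.

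**Result 5.** *The fluxes of the $N=2$ vacua with a flat axio-dilaton are, up to duality, exactly*

$$f=\omega\,e^5+u\,e^{56},\qquad h=k\,\omega\,e^6+v\,e^{56},\qquad \omega=d_1e^{12}+d_2e^{34},\tag{3.9}$$

*where $k,d_1,d_2$ are positive integers, $d_1|d_2$, and $u,v\in L$. The integers are duality invariants, and $N_{\rm flux}=8kd_1d_2$.*

*Let $L'=\langle d_1e^1,d_1e^2,d_2e^3,d_2e^4\rangle_{\mathbb Z}$. The classes are the orbits of $(u,v)\in L/L'\oplus L/kL'$ under $\Gamma_0(k)$, acting on the pair, and the automorphisms of $L$ that preserve $\pm\omega$.*

*Proof.* For $m_3=0$, (3.2) reads $f=\hat\omega\,U^3$ and $h=-\hat\omega\,V^3$, where $\hat\omega=m_1(V^1U^2-U^1V^2)$. The one-forms whose product with $af+bh$ vanishes are the multiples of $aU^3-bV^3$. This line is rational for all rational $(a,b)\neq(0,0)$. So $U^3$ and $V^3$ are rational after a common rescaling.

By the Smith normal form, an S-duality and a choice of integral basis give $(U^3,-V^3)\propto(e^5,ke^6)$. Expanding $\hat\omega$ in this basis gives (3.9), with $\omega\in\Lambda^2L$ non-degenerate. A further basis change in $L$ brings $\omega$ to the stated form.

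The substitution $e^i\to e^i+a^ie^5+b^ie^6$, for $i\le4$, changes $u$ by $\pm\iota_b\omega$ and $v$ by $\pm k\,\iota_a\omega$. With rational $a,b$ it removes $u$ and $v$, so every flux (3.9) has the form (3.2). With integral $a,b$ it produces the quotients by $L'$ and $kL'$.

Any duality preserves the plane $\langle e^5,e^6\rangle$, and preserves the Smith form up to sign. Its S-duality part therefore lies in $\Gamma_0(k)$, and determines the action on $(e^5,e^6)$ up to sign. That action has determinant one, so $(u,v)$ transforms like $(f,h)$. What remains is a shift as above, combined with an automorphism of $L$ preserving $\pm\omega$. ∎

App. B counts the orbits for $kd_1d_2\le4$ and finds $1,5,5,21$. The fluxes of [10] have $d_1=d_2$ and $u=v=0$. A simple example outside both [1] and [10] is

$$F_3=2(e^{12}+e^{34})\,e^5,\qquad H_3=4(e^{12}+e^{34})\,e^6+2e^{156},\qquad N_{\rm flux}=16 .$$

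## 4 Applications

**1. Diagonal fluxes.** A diagonal flux is invariant under reflection of any two of the three two-tori.

In the $N=1$ case these reflections have the form $g\oplus g$, by the proof of Result 4. The matrices $g$ commute with $C$ and have one-dimensional joint eigenspaces. So $C$ has three rational eigenvalues.

Among the 14 cubics only $(3,4)$ has three rational roots. The cubics $(3,1)$ and $(3,3)$ are irreducible, and the other eleven have non-square discriminant. This proves that diagonal solutions with 1 flat direction must have $N_{\rm flux}=24$, the only value found in [1]. App. A shows that they form two classes.

In the $N=2$ case the reflections preserve every line $aU^3-bV^3$, so they act on $\langle e^5,e^6\rangle$ as scalars. This plane then belongs to one of the two-tori, and a diagonal flux has no $e^{56}$ term. The diagonal classes are thus the nine with $u=v=0$.

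By Result 1, every solution of [1] with 2 flat directions preserves $N=2$ supersymmetry. Each also has two further flat directions in the off-diagonal entries of $\tau$.

**2. Linear relations.** The superpotential (3.4) is a quadratic form in $(\tau-Q,\phi)$ whose kernel contains $(P,1)$. Hence

$$\partial_\phi W+P^{ij}\,\partial_{\tau^{ij}}W=0$$

identically.

A relation of this kind also holds for $N=2$. In the rational coframe where $u=v=0$, the substitution $e^5\to e^5+tke^6$ sends $f\to f+th$. Choose the $dy^i$ to span a rational three-plane that contains $e^6$ and is fixed pointwise by this substitution. A shift of $\phi$ is then equivalent to a constant shift of $\tau$.

Combined with Result 2, this answers the question of [1] for weakly coupled supersymmetric vacua on the torus. Non-linear relations give nothing new, because a constant linear relation among the ten derivatives always holds in some duality frame.

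**3. Compact Kähler moduli.** For $J=i\sum K_{ij}\theta^i\bar\theta^j$, primitivity of (2.3) requires $m_iK_{ij}=m_jK_{ji}$. If the $m_i$ are distinct, the Hermitian matrix $K$ must be diagonal. The Kähler form then has three parameters $R_j$.

Suppose the cubic is irreducible, as it is for seven of the 14 spectra. The elements of the totally real field $\mathbb Q[C]$ that preserve $\Lambda$ form an order. Its units $g$ of norm one preserve the fluxes, $\phi$ and the complex structure. They act as $R_j\to|g_j|R_j$, where $g_j$ are the eigenvalues of $g$.

By Dirichlet's unit theorem, the vectors $(\log|g_j|)$ form a lattice of rank two in the plane of fixed $R_1R_2R_3$. So at fixed volume and axio-dilaton, the moduli space of metrics is compact. This first happens at $N_{\rm flux}=24$. It never happens for diagonal fluxes, where one two-torus can grow without bound at the expense of another.

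## 5 Conclusions

We have classified the supersymmetric flux vacua of $T^6/\mathbb Z_2$ with a flat axio-dilaton, for arbitrary even fluxes. They include all supersymmetric vacua with $g_s<\sqrt3/4$ within the tadpole bound. Most of them are inaccessible with diagonal fluxes, including the unique $N=1$ class of smallest tadpole and the families with compact Kähler moduli.

Two enumerations are left open. We have not counted the classes with $(p,r)=(4,4),(4,8),(4,9)$, although Results 3 and 4 reduce this to a finite problem. We have also not listed the vacua with a fixed axio-dilaton or without supersymmetry, for which we obtain only the results of Sec. 2.

All statements are at tree level, and quantum corrections may lift the $N=1$ flat directions. Such corrections must respect the group $\Gamma_0(r)$ and the unit groups found above. It would also be interesting to find Calabi-Yau duals, along the lines of [10], for the new $N=2$ classes.

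## A Duality classes for $(p,r)=(3,4)$

The eigenvalues of $C$ are $-2,-2,1$. Let $E_2$ and $E_1$ be the eigenspaces, of dimension 2 and 1. The matrix $AB$ has rank two modulo 2, so $A={\rm diag}(1,1,\alpha)$ in Smith form, with $\alpha=1,2,4$. The Lemma applies.

**Reduction to split lattices.** Call $\Lambda$ split if it is the sum of its intersections with $E_2\oplus E_2$ and $E_1\oplus E_1$. The projector $(C+2)/3$ onto $E_1$ is integral away from the prime 3.

At the prime 2, the projector preserves both $\mathbb Z^3$ and $A\mathbb Z^3$. We may then apply the Lemma 2-adically in bases adapted to $E_2\oplus E_1$, which shows that $\Lambda$ splits at 2.

At odd primes, (3.6) equals $I\oplus I$ with $I=\mathbb Z^3$, and any $C$-stable $I$ is admissible there. Splitting can fail only at 3. It does so when $I$ contains a glue vector $(w+e)/3$, where $e$ generates $I\cap E_1$ and $w\in I\cap E_2$ is non-zero modulo 3.

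Thus $\Lambda$ is determined by a split admissible lattice together with the choice of no glue or a vector $w$. Elements of $SL(I\cap E_2)$ congruent to the identity modulo a high power of 2 preserve the split lattice. They act transitively on the non-zero $w$ modulo 3. Each split class therefore gives exactly two classes.

**Split lattices.** Now $C={\rm diag}(-2,-2,1)$. The summand in $E_1\oplus E_1$ is $\mathbb Z\oplus\mathbb Z$, and the other summand is

$$\Lambda_{\alpha,D}=\{(u-\tfrac12Dw,\;w):u\in\mathbb Z^2,\ w\in\tfrac2\alpha\mathbb Z^2\},\qquad \det D\equiv0\pmod\alpha .$$

If $\alpha>1$ and $D\not\equiv0$ modulo 2, then $D$ has a cyclic vector. It is conjugate to $E_{12}$ modulo $\alpha$ under $GL(2,\mathbb Z)$.

If $\alpha=4$ and $D=2M$, the shift in the Lemma acts as $M\to M+1$ modulo 2. So we may take $M=0$ or $M=E_{12}$. By (3.8), $\mathcal S$ then lowers $\alpha$ to 1 or 2 respectively.

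This leaves four lattices:

$$\Lambda_{1,0},\qquad\Lambda_{2,0},\qquad\Lambda_{2,E_{12}},\qquad\Lambda_{4,E_{12}}.$$

Their indices in the sum of their $SL(2,\mathbb Z)$ images are $4,1,4,16$. The first is $\mathbb Z^2\oplus2\mathbb Z^2$, which has $\alpha\in\{1,4\}$ in every frame, so it differs from the third. The four lattices are therefore inequivalent, and there are 8 classes.

For a diagonal flux, $\Lambda$ is a sum of three rank-two lattices along eigenlines of $C$. Then there is no glue, and $D$ can be taken diagonal. The reduction above leads to $\Lambda_{1,0}$ or $\Lambda_{2,0}$, both of which are diagonal. The explicit example of [1] is $\Lambda_{2,0}$.

## B Duality classes of $N=2$ solutions

We count the orbits in Result 5 for each $(k,d_1,d_2)$ with $kd_1d_2\le4$.

**$(k,1,1)$.** Here $u=0$ and $v\in(\mathbb Z/k)^4$. The orbits of $Sp(4,\mathbb Z)$ are labelled by the order of $v$. For $k=1,2,3,4$ this gives $1,2,2,3$ classes.

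**$(1,1,d)$ with $d=2,3,4$.** The pair $(u,v)$ is a $2\times2$ matrix modulo $d$. On one side acts $GL(2,\mathbb Z)$, which surjects onto $GL(2,\mathbb Z/d)$ for these $d$. On the other side acts $SL(2,\mathbb Z)$. The orbits are labelled by Smith forms, giving $3,3,6$ classes.

**$(1,2,2)$.** The orbits are labelled by the type of the span of $u,v$ in the symplectic space $\mathbb F_2^4$. It is zero, a line, an isotropic plane or a non-isotropic plane. This gives 4 classes.

**$(2,1,2)$.** The group $\Gamma_0(2)$ is generated by $-1$, $u\to u+v$ and $v\to v+2u$. The automorphisms of $\omega$ include $SL(2,\mathbb Z)$ on $(e^1,e^2)$ and on $(e^3,e^4)$. They also include

$$e^1\to e^1+2e^3,\qquad e^4\to e^4-e^2,$$

which acts trivially on $L/L'$. All equivalences preserve the following three cases and the distinctions made within them.

- If $v=2w\in2L$, then $w\in L/L'$ is defined modulo $u$. Each of $u$ and $w$ mod $u$ is zero or non-zero. This gives 4 classes.
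- If $v\in L'\setminus2L$, the automorphisms bring $v$ to $e^1$. Then $u$ is zero or non-zero, giving 2 classes.
- If $v\notin L'$, they bring $v$ to $e^4$. Then $u$ does or does not lie in the span of $v$ in $L/L'$, giving 2 classes.

The totals for $N_{\rm flux}=8,16,24,32$ are $1$, $2+3$, $2+3$ and $3+6+4+8$. Their sum is 32.

## References

[1] M. Cicoli, M. Licheri, R. Mahanta and A. Maharana, *Flux vacua with approximate flat directions*, arXiv:2209.02720.

[2] S. Gukov, C. Vafa and E. Witten, hep-th/9906070.

[3] S. Giddings, S. Kachru and J. Polchinski, hep-th/0105097.

[4] M. Demirtas, M. Kim, L. McAllister and J. Moritz, arXiv:1912.10047.

[5] A. Hebecker, P. Henkenjohann and L. Witkowski, arXiv:1708.06761.

[6] S. Kachru, M. Schulz and S. Trivedi, hep-th/0201028.

[7] A. Frey and J. Polchinski, hep-th/0201029.

[8] P. Tripathy and S. Trivedi, hep-th/0301139, Sec. 8.

[9] R. D'Auria, S. Ferrara and S. Vaulà, hep-th/0206241; R. D'Auria, S. Ferrara, F. Gargiulo, M. Trigiante and S. Vaulà, hep-th/0303049.

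[10] M. Schulz, hep-th/0412270; R. Donagi, P. Gao and M. Schulz, arXiv:0810.5195.

[11] P. Betzler and E. Plauschinn, arXiv:1905.08823.

[12] I. Antoniadis, A. Guillen and O. Lacombe, arXiv:2404.18995.

[13] G. Moore, hep-th/0401049; O. DeWolfe, A. Giryavets, S. Kachru and W. Taylor, hep-th/0411061.

[14] B. Bakker, T. Grimm, C. Schnell and J. Tsimerman, arXiv:2112.06995.

[15] M. Sato and T. Kimura, Nagoya Math. J. 65 (1977) 1; N. Hitchin, math/0010054.

[16] C. Latimer and C. MacDuffee, Ann. Math. 34 (1933) 313.

[17] T. Cusick and L. Schoenfeld, Math. Comp. 48 (1987) 147.
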